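\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Absence of stationary measures for the\\ partially damped stochastic Lorenz-96 model}
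\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lorenz-96 model is considered in any dimension $N\geq 9$ divisible by three, with independent white noise on all modes and with damping on all modes except every third one. For arbitrary damping rates, there is an open cone of noise amplitudes for which no stationary probability measure exists. For all noise amplitudes, return times have at best polynomial tails and no stationary measure has all moments finite. This is opposite to the known behavior of generic Euler-type nonlinearities and of random splittings of the same model. The proof identifies a stable regime at high energy and computes the effective diffusion of the undamped modes in it.
\end{abstract}

\section{Overview}

The Lorenz-96 model \cite{Lor} is a ring of $N$ real variables coupled by a quadratic term which conserves energy and volume. With linear damping and additive noise it reads
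\begin{equation}
\label{eq-L96}
dx_j\;=\;\big[(x_{j+1}-x_{j-2})\,x_{j-1}-\alpha_jx_j\big]\,dt+\sigma_j\,dW_j\,,\qquad j\in\mathbb{Z}/N\mathbb{Z}\,.
\end{equation}
Here $\alpha_j\geq 0$ and the $W_j$ are independent Brownian motions. All $\sigma_j$ are supposed to be positive, so that the generator $\Lc$ is elliptic. It satisfies the energy balance
\begin{equation}
\label{eq-energy}
\Lc\,|x|^2\;=\;|\sigma|^2-2\sum_j\alpha_jx_j^2\,.
\end{equation}
If all $\alpha_j$ are positive, the existence of a stationary probability measure follows at once. If some of them vanish, the nonlinearity has to carry the energy injected into the undamped modes to the damped ones. This is a standard finite-dimensional version of the problem of energy transfer in turbulence. The question addressed here is whether the Lorenz-96 nonlinearity always accomplishes this when the damping is non-trivial. The answer is negative, even if two thirds of the modes are damped.

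\vspace{.2cm}

Earlier results on this problem point in the other direction. Bedrossian and Liss \cite{BL} constructed a stationary measure for \eqref{eq-L96} when $N\geq6$ and only two neighboring modes are undamped, and Camrud \cite{Cam} did so for $N=4$ with two damped modes. Bedrossian, Blumenthal, Callis and Liss \cite{BBCL} studied a linear space of quadratic nonlinearities which contains the one in \eqref{eq-L96}; see also \cite{Wil}. For an open and dense subset of it, they proved that a stationary measure with all moments exists if fewer than $2N/3$ modes are undamped. Their theorem does not decide any given nonlinearity. Herzog and Mattingly \cite{HeM} showed that, for a random splitting of Lorenz-96 with constant forcing, one damped mode yields a stationary measure and exponential moments of return times. Non-existence is known for the three-dimensional Lorenz-63 system if the noise misses a certain mode or if a linear growth term is present \cite{FGH}. Neither obstruction occurs in \eqref{eq-L96}.

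\vspace{.2cm}

Section~\ref{sec-heur} describes the mechanism and Section~\ref{sec-main} states the results. The smallest case is written out in Section~\ref{sec-nine}. Section~\ref{sec-lim} comments on the method and on what is left open.

\subsection{Heuristics for the dynamics at high energy}
\label{sec-heur}

Let $N=3m$ and set $c_k=x_{3k+1}$, $y_k=x_{3k+2}$ and $r_k=x_{3k+3}$ for $k\in\mathbb{Z}/m\mathbb{Z}$. The $c_k$ will be the undamped modes. With new names for the parameters, \eqref{eq-L96} becomes
\begin{equation}
\label{eq-cyr}
\begin{split}
dc_k&\;=\;r_{k-1}(y_k-y_{k-1})\,dt+\sqrt{s_k}\,dW_{3k+1}\,,\\
dy_k&\;=\;\big[c_k(r_k-r_{k-1})-a_ky_k\big]\,dt+\sqrt{f_k}\,dW_{3k+2}\,,\\
dr_k&\;=\;\big[(c_{k+1}-c_k)\,y_k-b_kr_k\big]\,dt+\sqrt{g_k}\,dW_{3k+3}\,.
\end{split}
\end{equation}
The undamped subspace $\{y=r=0\}$, which also appears in \cite{BBP}, consists of equilibria of the conservative dynamics. Almost all of them are linearly unstable. Indeed, if $c_{k+1}\neq c_k$ for all $k$, then $y_k=(c_{k+1}-c_k)^{-1}$, $r_k=t$ solves the linearized equations. Instabilities of this kind produce the energy transfer in \cite{BL}.

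\vspace{.2cm}

On the hyperplane $c_0=c_1$, however, the linearized equation for $r_0$ is trivial and the ring is cut open. What remains is a triangular chain of oscillators with squared frequencies $c_k(c_k-c_{k+1})$, $k\neq0$. It is stable if these numbers are positive and distinct. One might expect the noise to remove the solution from this hyperplane, because $q=c_1-c_0$ is forced and undamped. But after averaging over the fast oscillations, $q$ forms a closed system with $p=r_0$ and a certain linear combination $U$ of the $y_k$. Its drift is
$$
\dot p\;=\;Uq-b_0p\,,\qquad \dot q\;=\;-2Up\,,\qquad \dot U\;=\;-a_0U\,.
$$
The noise keeps $U$ fluctuating, $U$ rotates $q$ into $p$, and $p$ is damped. In this way the noise holds the solution near the exceptional hyperplane. Then $y$, $r$ and $q$ remain of order one, however large $c$ is, and so does the dissipation.

\vspace{.2cm}

The large variables perform a diffusion with a drift of order $|c|^{-1}$ until they leave the cone of stable equilibria. For suitable noise amplitudes, one of them is essentially a Brownian motion while the drift keeps the others away from the walls of the cone. The exit time then has infinite mean, as for a Brownian motion on a half-line.

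\subsection{Main results}
\label{sec-main}

\begin{hyp}[Damping pattern]
\label{hyp}
$N=3m$ with $m\geq3$. Moreover, $\alpha_j=0$ for $j\equiv1 \pmod 3$ and $\alpha_j>0$ for all other $j$.
\end{hyp}

This includes the usual damping $\alpha_j=1$, removed from every third site. The solution of \eqref{eq-L96} is denoted by $x(t)$, and $\PP_x$ is its law for $x(0)=x$.

\begin{theo}
\label{theo-main}
Under {\rm Hypothesis~\ref{hyp}}, there is a non-empty open set $\Sigma\subset(0,\infty)^N$, invariant under multiplication by positive scalars, such that \eqref{eq-L96} has no stationary probability measure for $\sigma\in\Sigma$. For such $\sigma$, all $x\in\RR^N$ and all $R>0$,
\begin{equation}
\label{eq-escape}
\lim_{T\to\infty}\frac1T\int_0^T\PP_x\big(|x(t)|\leq R\big)\,dt\;=\;0\,.
\end{equation}
\end{theo}

The second result has no restriction on the noise. In particular, it covers equal amplitudes.

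\begin{theo}
\label{theo-tails}
Under {\rm Hypothesis~\ref{hyp}}, for every $\sigma\in(0,\infty)^N$ there is $\nu<\infty$ such that:
\begin{enumerate}
\item Any stationary probability measure $\mu$ satisfies $\int|x|^\nu\,\mu(dx)=\infty$.
\item For every ball $B$ there is a non-empty open set of initial conditions $x$ for which the hitting time $\tau_B$ obeys $\PP_x(\tau_B>t)\geq c(x)\,(1+t)^{-\nu}$ for all $t\geq0$, with $c(x)>0$.
\end{enumerate}
\end{theo}

\begin{rem}
{\rm Only $N/3$ modes are undamped, which is well within the range treated in \cite{BBCL}. Hence the conclusion of that theorem fails for the Lorenz-96 nonlinearity, for every $\sigma\in(0,\infty)^N$. \hfill$\diamond$}
\end{rem}

\begin{rem}
{\rm In the degenerate case $\sigma_j^2=2\alpha_j$ the standard Gaussian is stationary. By Theorem~\ref{theo-tails}, arbitrarily weak noise on the undamped modes destroys its light tails. \hfill$\diamond$}
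\end{rem}

\begin{rem}
{\rm Of the rates $a_k,b_k\geq0$, the proofs only use that $a_0$, $b_0$, $a_1+b_1$, $a_{m-1}$ and $b_2,\ldots,b_{m-2}$ are positive. Thus both theorems also hold for patterns with any number of damped modes between $m+1$ and $2m$. \hfill$\diamond$}
\end{rem}

\subsection{The case of nine modes}
\label{sec-nine}

Let $N=9$ and let all non-zero damping rates be $1$. The large variables are $z_1=\frac12(x_1+x_4)>0$ and $z_2=x_7<0$. If only the contributions of $\sigma_7$ and $\sigma_9$ are retained, the effective generator \eqref{eq-A} below is
$$
\frac{\sigma_7^2}{2}\,\partial_{z_2}^2\;+\;\frac{\sigma_9^2}{8}\;\frac{|z_2|-z_1}{|z_2|\,(|z_2|+z_1)}\;\partial_{z_1}\,.
$$
Thus $z_2$ is a Brownian motion, and for $z_1<|z_2|$ the noise on the damped mode $x_9$ pumps energy into $x_1$ and $x_4$. The proof of Theorem~\ref{theo-main} shows that there is no stationary probability measure if $\sigma_9/\sigma_7$ is small and the other seven amplitudes are sufficiently much smaller still.

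\subsection{Method and limitations}
\label{sec-lim}

Non-existence is deduced from a subsolution which grows more slowly than the energy. This criterion is due to Wonham \cite{Won}. The use of correctors to remove fast oscillations at high energy, and its combination with Wonham's criterion, follow the work of Hairer and Mattingly \cite{HaM} and Hairer \cite{Hai} on oscillator chains. A Brownian limit of an undamped variable was obtained for two coupled rotors in \cite{DFKY}. The cross term in the proof of Lemma~\ref{lem-conf} is of the kind used in hypocoercivity \cite{Vil}. The new elements are the stable hyperplane, its stabilization by the noise, and the formula for the effective drift.

\vspace{.2cm}

The results do not cover a single damped mode, nor dimensions which are not divisible by three. They also do not decide between null recurrence and transience for $\sigma\in\Sigma$, or whether a stationary measure exists for equal noise amplitudes.

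\section{Outline of the proof}

This section states the intermediate results and derives the two theorems from them. The remaining proofs are collected in Section~\ref{sec-proofs}.

\subsection{Splitting of the generator}

Put $n=m-1\geq2$ and use the linear coordinates $(z,w)\in\RR^n\times\RR^{2n+3}$ given by
$$
z_1=\tfrac12(c_0+c_1)\,,\quad z_k=c_k\ \ (2\leq k\leq n)\,,\quad q=c_1-c_0\,,\quad w=(y_0,\ldots,y_n,r_0,\ldots,r_n,q)\,.
$$
The conventions $z_0=z_{n+1}=z_1$ and $r_{-1}=r_n$ are in force. For $1\leq k\leq n$ set
$$
\Delta_k\;=\;z_{k+1}-z_k\,,\qquad E_k\;=\;-z_k\Delta_k\,,\qquad \rho_k\;=\;r_k-r_0\,.
$$
Inserting $c_0=z_1-\frac q2$ and $c_1=z_1+\frac q2$ into \eqref{eq-cyr} gives $\Lc=\Fc+\Gc+\Hc$ with $\Gc=\Gc_1+\Gc_2$ and
\begin{align*}
\Fc&\;=\;\sum_{k=0}^nz_k(r_k-r_{k-1})\,\partial_{y_k}+\sum_{k=1}^n\Delta_ky_k\,\partial_{r_k}\,,\\
\Gc_1&\;=\;\frac q2\big[\rho_n\partial_{y_0}+\rho_1\partial_{y_1}+2y_0\partial_{r_0}-y_1\partial_{r_1}-y_n\partial_{r_n}\big]+\big[r_0(y_1-y_0)-r_n(y_0-y_n)\big]\partial_q\,,\\
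\Gc_2&\;=\;\sum_{k=0}^n\Big[\frac{f_k}2\partial_{y_k}^2-a_ky_k\partial_{y_k}+\frac{g_k}2\partial_{r_k}^2-b_kr_k\partial_{r_k}\Big]+\frac{s_0+s_1}2\,\partial_q^2\,,\\
\Hc&\;=\;\sum_{k=1}^n\Big[B_k\partial_{z_k}+\frac{S_k}2\partial_{z_k}^2\Big]+\frac{s_1-s_0}2\,\partial_{z_1}\partial_q\,.
\end{align*}
Here $S_1=\frac14(s_0+s_1)$, $S_k=s_k$ for $k\geq2$, and
\begin{equation}
\label{eq-B}
2B_1\;=\;y_1r_0-y_nr_n-y_0(r_0-r_n)\,,\qquad B_k\;=\;y_kr_{k-1}-y_{k-1}r_{k-1}\quad(k\geq2)\,.
\end{equation}
The analysis takes place over the open cone
$$
\Gamma\;=\;\{z\in\RR^n\,:\,E_1,\ldots,E_n\mbox{ are positive and pairwise distinct}\}\,.
$$
It is non-empty by \eqref{eq-order} below, and no $z_k$ or $\Delta_k$ vanishes on it. A \emph{closed cone} will mean the set of positive multiples of a compact subset of $\Gamma$. Its boundary is taken in $\Gamma$.

\vspace{.2cm}

Let $\Sc^d$ consist of the finite sums of smooth functions $F(z,w)$, defined for $z$ in an open subcone of $\Gamma$, with two properties: $F$ is homogeneous in $z$ of some degree at most $d$, and $F$ and all its derivatives grow at most polynomially in $w$, locally uniformly in $z$. Over a closed cone, each $F\in\Sc^d$ satisfies $|F|\leq C|z|^d(1+|w|)^C$ for $|z|\geq1$. Clearly
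\begin{equation}
\label{eq-orders}
\Fc\,\Sc^d\subset\Sc^{d+1}\,,\qquad\Gc\,\Sc^d\subset\Sc^d\,,\qquad\Hc\,\Sc^d\subset\Sc^{d-1}\,.
\end{equation}
Both $\Fc$ and $\Gc$ commute with multiplication by functions of $z$.

\subsection{Normal modes and averages}

For $z\in\Gamma$ and $1\leq j\leq k\leq n$ define $\omega_j=\sqrt{E_j}$ and
\begin{equation}
\label{eq-vl}
v^j_k\;=\;\prod_{i=j+1}^k\frac{E_i}{E_i-E_j}\,,\qquad\ell^k_j\;=\;\prod_{i=j}^{k-1}\frac{E_{i+1}}{E_i-E_k}\,.
\end{equation}
For $j>k$ put $v^j_k=\ell^k_j=0$. Then introduce
$$
\xi_j=\sum_{k=1}^n\ell^j_k\rho_k\,,\qquad\eta_j=\frac1{\omega_j}\sum_{k=1}^n\ell^j_k\Delta_ky_k\,,\qquad p=r_0\,,\qquad U=y_0+z_1\sum_{k=1}^n\frac{y_k}{z_k}\,,
$$
as well as $I_j=\frac12(\xi_j^2+\eta_j^2)$. All these functions are homogeneous of degree $0$ in $z$.

\begin{lemma}
\label{lem-modes}
For $z\in\Gamma$, the linear map $w\mapsto(\xi,\eta,p,q,U)$ is invertible. For $1\leq k\leq n$,
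\begin{equation}
\label{eq-inverse}
r_k=p+\sum_jv^j_k\xi_j\,,\qquad y_k=\frac1{\Delta_k}\sum_j\omega_jv^j_k\eta_j\,,\qquad y_0=U+z_1\sum_j\frac{v^j_n}{\omega_j}\,\eta_j\,.
\end{equation}
In the new coordinates, $\Fc=\sum_j\omega_j(\eta_j\partial_{\xi_j}-\xi_j\partial_{\eta_j})$.
\end{lemma}

Call $F\in\Sc^d$ \emph{admissible} if it is a polynomial of degree at most two in $(\xi,\eta)$, with coefficients depending on $(z,p,q,U)$. Its \emph{average} $\av F$ is obtained by replacing $\xi_j^2$ and $\eta_j^2$ by $I_j$, and all other non-constant monomials in $(\xi,\eta)$ by $0$.

\begin{lemma}
\label{lem-corr}
For every admissible $F\in\Sc^d$ there is $F^\sharp\in\Sc^{d-1}$, depending linearly on $F$, with
$$
\Lc F^\sharp+F-\av F\;\in\;\Sc^{d-1}\,.
$$
If $F\in\Sc^d$ satisfies $\Fc F=0$ and $\Gc F$ is admissible, then $\widetilde F=F+(\Gc F)^\sharp$ obeys
$$
\widetilde F-F\;\in\;\Sc^{d-1}\,,\qquad\Lc\widetilde F-\av{\Gc F}\;\in\;\Sc^{d-1}\,.
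$$
\end{lemma}

The averaged dynamics is expressed through the following quantities of degree $0$ in $z$:
\begin{equation}
\label{eq-means}
\begin{split}
&\bar I_j\;=\;\frac1{2(a_j+b_j)}\Big[\sum_{k=1}^j(\ell^j_k)^2\Big(g_k+\frac{\Delta_k^2f_k}{E_j}\Big)+g_0\Big(\sum_{k=1}^j\ell^j_k\Big)^2\Big]\,,\\
&V\;=\;f_0+z_1^2\sum_{k=1}^n\frac{f_k}{z_k^2}\,,\qquad\overline{U^2}\;=\;\frac V{2a_0}\,,\qquad\overline{p^2}\;=\;\frac{2g_0+s_0+s_1}{4b_0}\,.
\end{split}
\end{equation}

\begin{lemma}
\label{lem-av}
The function $\Gc I_j$ is admissible and $\av{\Gc I_j}=(a_j+b_j)(\bar I_j-I_j)$. If $F\in\Sc^d$ only depends on $(z,p,q,U)$, then $\Gc F$ is admissible and $\av{\Gc F}=\Nc F$, where
$$
\Nc\;=\;U(q\partial_p-2p\partial_q)-b_0p\partial_p-a_0U\partial_U+\tfrac12\big(g_0\partial_p^2+(s_0+s_1)\partial_q^2+V\partial_U^2\big)\,.
$$
In particular,
\begin{equation}
\label{eq-N}
\Nc(2p^2+q^2)\;=\;4b_0\big(\overline{p^2}-p^2\big)\,,\qquad\Nc U^2\;=\;2a_0\big(\overline{U^2}-U^2\big)\,.
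\end{equation}
\end{lemma}

\subsection{The effective diffusion}

In view of \eqref{eq-inverse}, the mean net energy inputs at the sites $y_k$, $r_k$ with $1\leq k\leq n$ and $y_0$ are
\begin{equation}
\label{eq-YR}
\begin{split}
&Y_k\;=\;\frac{f_k}2-\frac{a_k}{\Delta_k^2}\sum_jE_j(v^j_k)^2\bar I_j\,,\qquad
R_k\;=\;\frac{g_k}2-b_k\Big(\overline{p^2}+\sum_j(v^j_k)^2\bar I_j\Big)\,,\\
&Y_0\;=\;\frac{f_0}2-a_0\Big(\overline{U^2}+z_1^2\sum_j\frac{(v^j_n)^2}{E_j}\,\bar I_j\Big)\,.
\end{split}
\end{equation}
They determine a drift on $\Gamma$ which is homogeneous of degree $-1$:
\begin{equation}
\label{eq-D}
2D_1\;=\;\frac{Y_0+Y_1}{z_1}-\frac{R_1}{\Delta_1}+\frac{R_n}{\Delta_n}\,,\qquad D_k\;=\;\frac{Y_k}{z_k}-\frac{R_k}{\Delta_k}+\frac{R_{k-1}}{\Delta_{k-1}}\quad(k\geq2)\,.
\end{equation}
The effective generator is
\begin{equation}
\label{eq-A}
\Ac\;=\;\sum_{k=1}^n\Big[\frac{S_k}2\,\partial_{z_k}^2+D_k\,\partial_{z_k}\Big]\,.
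\end{equation}
It depends linearly on the variances $s_k,f_k,g_k$, and it is also defined when some of them vanish.

\begin{proposi}
\label{prop-eff}
Let $\varphi(z)$ be smooth and homogeneous of degree $\nu$ on an open subcone of $\Gamma$. Then there is a function $\Phi_0$ with $\Phi_0-\varphi\in\Sc^{\nu-2}$ and $\Lc\Phi_0-\Ac\varphi\in\Sc^{\nu-3}$.
\end{proposi}

\subsection{Confinement of the small variables}

The error terms above are small only in regions of the form
$$
\Rc\;=\;\{(z,w)\,:\,z\in\Kc\,,\ |z|\geq L\,,\ |w|\leq|z|^\delta\}\,,
$$
where $\Kc$ is a closed cone, $\delta$ is small and $L$ is large. The next lemma controls exits through the face $|w|=|z|^\delta$. It contains the stabilization of $q$ described in Section~\ref{sec-heur}.

\begin{lemma}
\label{lem-conf}
For every closed cone $\Kc$ there is $\delta_0>0$ with the following property. Given $\delta\in(0,\delta_0]$, $K\in\mathbb N$ and $d\in\RR$, there are a smooth function $\Lambda$ and a constant $C$ such that, for all large $L$, one has on $\Rc$
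$$
C^{-1}(1+|w|^2)\;\leq\;\Lambda\;\leq\;C(1+|w|^2)\,,\qquad\Lc\big(|z|^d\Lambda^K\big)\;\leq\;C|z|^d\,.
$$
\end{lemma}

\subsection{Subsolutions}

\begin{defini}
A profile of degree $\nu>0$ consists of a closed cone $\Kc$ and a function $\varphi$, smooth and homogeneous of degree $\nu$ on an open cone containing $\Kc$, such that $\varphi\leq0$ on $\partial\Kc$, $\varphi>0$ somewhere in $\Kc$, and $\Ac\varphi>0$ everywhere on $\Kc$.
\end{defini}

\begin{proposi}
\label{prop-sub}
Suppose that a profile of degree $\nu$ exists. Then there is a region $\Rc$, with $L$ as large as desired, and a smooth function $\Phi$ of polynomial growth on it such that
$$
\Lc\Phi\geq0\ \mbox{ and }\ \Phi\leq C|x|^\nu\ \mbox{ on }\Rc\,,\qquad\Phi\leq0\ \mbox{ on }\partial\Rc\,,
$$
and such that the open set $\Rc_+=\{x\in\Rc:\Phi(x)>0\}$ is non-empty.
\end{proposi}

It remains to find profiles. A large degree can always be achieved, but non-existence requires a degree below two.

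\begin{lemma}
\label{lem-small}
There is a non-empty open set $\Sigma\subset(0,\infty)^N$, invariant under multiplication by positive scalars, such that a profile of degree $\frac32$ exists for all $\sigma\in\Sigma$.
\end{lemma}

\begin{lemma}
\label{lem-large}
For every $\sigma\in(0,\infty)^N$ there is a profile of some degree $\nu$.
\end{lemma}

\subsection{Proof of the main results}

Some standard facts are needed, see \cite{Kha}. By \eqref{eq-energy}, $\Lc(1+|x|^2)^k\leq C_k(1+|x|^2)^{k-1}$ for $k\in\mathbb N$. Hence the solution is global, its semigroup $P_t$ is Feller, $\sup_{s\leq t}|x(s)|$ has all moments, and
\begin{equation}
\label{eq-moments}
\EE_x|x(t)|^{2\nu}\;\leq\;C(x,\nu)\,(1+t)^\nu\,,\qquad\nu>0\,.
\end{equation}
As the noise is elliptic, the support theorem \cite{SV} gives $P_1(x,O)>0$ for all $x$ and all non-empty open sets $O$. Thus a stationary measure charges every such set.

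\vspace{.2cm}

Let $\Rc$ and $\Phi$ be as in Proposition~\ref{prop-sub}, let $x\in\Rc_+$, and let $\tau$ be the hitting time of $\partial\Rc$. Then $\Phi(x(t\wedge\tau))$ is a submartingale. Since $\Phi\leq0$ on $\partial\Rc$,
\begin{equation}
\label{eq-key}
0\;<\;\Phi(x)\;\leq\;\EE_x\big[\Phi(x(t))\,;\,\tau>t\big]\;\leq\;C\,\EE_x\big[|x(t)|^\nu\,;\,\tau>t\big]\,,\qquad t\geq0\,.
\end{equation}

\pf{Theorem~\ref{theo-main}} Take $\Sigma$ from Lemma~\ref{lem-small}, so that $\nu=\frac32$. By \eqref{eq-energy} one has $\EE_x|x(t\wedge\tau)|^2\leq|x|^2+|\sigma|^2\,\EE_x\tau$. H\"older's inequality and \eqref{eq-key} give
$$
0\;<\;\Phi(x)\;\leq\;C\big(|x|^2+|\sigma|^2\,\EE_x\tau\big)^{3/4}\;\PP_x(\tau>t)^{1/4}\,.
$$
Letting $t\to\infty$ shows that $\EE_x\tau=\infty$ for all $x\in\Rc_+$.

Let $O=\RR^N\setminus\Rc$, which is open and non-empty, and let $T_O$ be the first integer $k\geq1$ with $x(k)\in O$. The Markov property at time $1$ yields, for every $x\in\RR^N$,
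$$
\EE_xT_O\;\geq\;\int_{\Rc_+}P_1(x,dx')\;\EE_{x'}\tau\;=\;\infty\,.
$$
For a stationary probability measure $\mu$, Kac's lemma \cite{Kac} states that $\int_O\EE_xT_O\,\mu(dx)\leq1$. As $\mu(O)>0$, no such measure exists.

Finally, let $\mu$ be a vague limit point of $T^{-1}\int_0^TP_t(x,\cdot)\,dt$ as $T\to\infty$. If $F\geq0$ is continuous with compact support, then $P_tF$ is continuous and non-negative, and therefore $\mu(P_tF)\leq\mu(F)$. The measures $\mu P_t\leq\mu$ have the same finite mass, so they coincide. Hence $\mu=0$, which proves \eqref{eq-escape}. \eop

\pf{Theorem~\ref{theo-tails}} Take $\nu$ from Lemma~\ref{lem-large}. Let $\Phi_+$ be equal to $\Phi$ on $\Rc_+$ and to $0$ elsewhere. By \eqref{eq-key}, $P_1\Phi_+\geq\Phi_+$ everywhere. The inequality is strict on $\RR^N\setminus\Rc$, because $P_1\Phi_+>0$. Thus $\Phi_+$ is not integrable with respect to any stationary probability measure. Since $\Phi_+\leq C|x|^\nu$, the first claim follows.

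For the second claim, choose $L$ so large that $\Rc$ is disjoint from $B$. Then $\tau_B\geq\tau$. The Cauchy--Schwarz inequality, \eqref{eq-moments} and \eqref{eq-key} give $\Phi(x)^2\leq C(x)(1+t)^\nu\,\PP_x(\tau>t)$ for $x\in\Rc_+$. \eop

\section{Proofs}
\label{sec-proofs}

\pf{Lemma~\ref{lem-modes}} One has $\Fc p=\Fc q=0$ and $\Fc U=z_1\sum_{k=0}^n(r_k-r_{k-1})=0$. With $\rho_0=0$, one also has for $1\leq k\leq n$
$$
\Fc\rho_k\;=\;\Delta_ky_k\,,\qquad\Fc(\Delta_ky_k)\;=\;-E_k(\rho_k-\rho_{k-1})\;=:\;-(M\rho)_k\,.
$$
The matrix $M$ is lower bidiagonal with simple eigenvalues $E_j$. The equations for a right and a left eigenvector are
\begin{equation}
\label{eq-eigen}
E_k(v_k-v_{k-1})=E_jv_k\,,\qquad(E_k-E_j)\,\ell_k=E_{k+1}\ell_{k+1}\,,
\end{equation}
where terms with index $0$ or $n+1$ are absent. They are solved by $v^j$ and $\ell^j$ from \eqref{eq-vl}. The supports of these two vectors meet only at the index $j$, where both equal $1$. Hence $(v^j)$ and $(\ell^j)$ are dual bases. This gives $\Fc\xi_j=\omega_j\eta_j$, $\Fc\eta_j=-\omega_j\xi_j$ and the first two formulas in \eqref{eq-inverse}. By \eqref{eq-eigen}, $\sum_kv^j_k/E_k=v^j_n/E_j$. Therefore
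$$
y_0-U\;=\;z_1\sum_{k=1}^n\frac{\Delta_ky_k}{E_k}\;=\;z_1\sum_j\omega_j\eta_j\,\frac{v^j_n}{E_j}\,,
$$
which is the third formula. \eop

\pf{Lemma~\ref{lem-corr}} The variables $\zeta_j=\xi_j+i\eta_j$ satisfy $\Fc\zeta_j=-i\omega_j\zeta_j$. Every non-constant monomial of degree at most two in $\zeta,\bar\zeta$ is thus an eigenfunction of $\Fc$, with eigenvalue $\pm i\omega_j$ or $i(\pm\omega_j\pm\omega_k)$. On $\Gamma$ this eigenvalue vanishes only for the monomials $|\zeta_j|^2=2I_j$. The difference $\av F-F$ is a combination of the other monomials. Dividing each term by its eigenvalue, which is homogeneous of degree one in $z$, gives a real function $F^\sharp\in\Sc^{d-1}$ with $\Fc F^\sharp=\av F-F$. The first claim now follows from \eqref{eq-orders}. For the second one, apply the first to $\Gc F$ and use $\Lc F=\Gc F+\Hc F$. \eop

\pf{Lemma~\ref{lem-av}} By \eqref{eq-inverse}, each $r_k$ is linear in $(p,\xi)$ and each $\rho_k$ is linear in $\xi$. Moreover, $y_0-U$ and $y_1,\ldots,y_n$ are linear in $\eta$. It follows that $\Gc_1\xi_j$ is $q$ times a linear form in $(U,\eta)$, and that $\Gc_1\eta_j$ is $q$ times a linear form in $\xi$. Hence $\Gc_1I_j$ is admissible with average zero.

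The coefficient of $\xi_j$ in $\Gc_2\xi_j=\sum_k\ell^j_k(b_0r_0-b_kr_k)$ is $-\sum_k\ell^j_kb_kv^j_k=-b_j$. In the same way, the coefficient of $\eta_j$ in $\Gc_2\eta_j$ is $-a_j$. The first order part of $\Gc_2$ thus contributes $-(a_j+b_j)I_j$ to $\av{\Gc I_j}$. The second order part contributes half the sum of the noise variances of $\xi_j$ and $\eta_j$. By \eqref{eq-means} this is $(a_j+b_j)\bar I_j$.

Next, one has
\begin{align*}
\Gc p&\;=\;qy_0-b_0p\,,&\av{\Gc p}&\;=\;qU-b_0p\,,\\
\Gc q&\;=\;r_0(y_1-y_0)-r_n(y_0-y_n)\,,&\av{\Gc q}&\;=\;-2pU\,,\\
\Gc U&\;=\;\frac q2(\rho_1+\rho_n)-a_0y_0-z_1\sum_{k=1}^n\frac{a_ky_k}{z_k}\,,&\av{\Gc U}&\;=\;-a_0U\,.
\end{align*}
At fixed $z$, the linear forms $p$, $q$ and $U$ involve disjoint sets of coordinates of $w$. Their noise variances are $g_0$, $s_0+s_1$ and $V$. As the derivatives of $F$ do not depend on $(\xi,\eta)$, the chain rule shows that $\Gc F$ is admissible with average $\Nc F$. \eop

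\pf{Proposition~\ref{prop-eff}} The main point is that $B_k$ has an explicit primitive along $\Fc$. Set
$$
P_k\;=\;\frac{r_k^2}{2\Delta_k}\quad(1\leq k\leq n)\,,\qquad Q_k\;=\;\frac{y_k^2}{2z_k}\quad(0\leq k\leq n)\,.
$$
Then $\Fc P_k=y_kr_k$ and $\Fc Q_k=y_k(r_k-r_{k-1})$. By \eqref{eq-B}, the functions
$$
2h_1\;=\;Q_0+Q_1-P_1+P_n\,,\qquad h_k\;=\;Q_k-P_k+P_{k-1}\quad(k\geq2)
$$
lie in $\Sc^{-1}$ and satisfy $\Fc h_k=-B_k$. The function $F=\sum_k(\Gc h_k)\,\partial_{z_k}\varphi\in\Sc^{\nu-2}$ is admissible. Put
$$
\Phi_1\;=\;\varphi+\sum_kh_k\,\partial_{z_k}\varphi+F^\sharp\,.
$$
The terms $B_k\partial_{z_k}\varphi$ cancel in $\Lc\Phi_1$, so that \eqref{eq-orders} and Lemma~\ref{lem-corr} give
\begin{equation}
\label{eq-Phi1}
\Lc\Phi_1-\sum_k\frac{S_k}2\,\partial_{z_k}^2\varphi-\av F\;\in\;\Sc^{\nu-3}\,.
\end{equation}
Up to factors depending on $z$, the non-zero functions among $\Gc_1Q_k$ and $\Gc_1P_k$ are $qy_0\rho_n$, $qy_1\rho_1$, $qy_1r_1$ and $qy_nr_n$. All four have average zero by \eqref{eq-inverse}. Hence
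$$
\av{\Gc Q_k}\;=\;\frac1{z_k}\Big(\frac{f_k}2-a_k\av{y_k^2}\Big)\,,\qquad\av{\Gc P_k}\;=\;\frac1{\Delta_k}\Big(\frac{g_k}2-b_k\av{r_k^2}\Big)\,.
$$
Computing $\av{y_k^2}$ and $\av{r_k^2}$ from \eqref{eq-inverse} shows that $\av{\Gc h_k}$ is given by the formulas \eqref{eq-YR} and \eqref{eq-D} for $D_k$, with $\bar I_j$, $\overline{p^2}$, $\overline{U^2}$ replaced by $I_j$, $p^2$, $U^2$. Consequently,
$$
\av F-\sum_kD_k\partial_{z_k}\varphi\;=\;\sum_j\lambda_j(I_j-\bar I_j)+\lambda'\big(p^2-\overline{p^2}\big)+\lambda''\big(U^2-\overline{U^2}\big)\,,
$$
where $\lambda_j,\lambda',\lambda''$ are functions of $z$ of degree $\nu-2$. The function
$$
G\;=\;\sum_j\frac{\lambda_jI_j}{a_j+b_j}+\frac{\lambda'(2p^2+q^2)}{4b_0}+\frac{\lambda''U^2}{2a_0}\;\in\;\Sc^{\nu-2}
$$
satisfies $\Fc G=0$. By Lemma~\ref{lem-av}, $\av{\Gc G}=\sum_kD_k\partial_{z_k}\varphi-\av F$. In view of \eqref{eq-Phi1} and Lemma~\ref{lem-corr}, the function $\Phi_0=\Phi_1+\widetilde G$ has the stated properties. \eop

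\pf{Lemma~\ref{lem-conf}} All bounds below are uniform in $z\in\Kc$. There, $0<f_0\leq V\leq C$, and $|w|$ is comparable to $|(\xi,\eta,p,q,U)|$.

\vspace{.2cm}

\noindent\underline{\textit{Step 1.}} \textit{There is a smooth function $\Theta(p,q,U)$ and a constant $\kappa>0$ with}
\begin{equation}
\label{eq-Theta}
|\Theta|\leq C(p^2+q^2)\,,\qquad|\nabla\Theta|\leq C(1+p^2+q^2)\,,\qquad\Nc\Theta\leq-\kappa q^2+C(1+p^2)\,.
\end{equation}
Let $\psi=(1+U^2)^{-1}$ and $\chi=U\psi$. Then $U\chi=1-\psi$, the function $\Nc\chi$ is bounded, and
$$
\Nc\psi\;=\;2a_0U^2\psi^2+V(3U^2-1)\psi^3\;\leq\;(2a_0+3V)(1-\psi)-f_0\psi^3\,.
$$
Choose $\beta>0$ with $\beta(2a_0+3V)\leq\frac12$ on $\Kc$. Since $0<\psi\leq1$, there is $\kappa>0$ with
$$
\beta\,\Nc\psi-U\chi\;\leq\;-\tfrac12(1-\psi)-\beta f_0\psi^3\;\leq\;-2\kappa\,.
$$
For $\Theta=\beta q^2\psi-pq\chi$ one computes
$$
\Nc\Theta\;=\;q^2(\beta\,\Nc\psi-U\chi)+2p^2U\chi+pq\,\big(b_0\chi-4\beta\chi-\Nc\chi\big)+\beta(s_0+s_1)\psi\,.
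$$
This is at most $-2\kappa q^2+2p^2+C|pq|+C$, and \eqref{eq-Theta} follows. \hfill$\diamond$

\vspace{.2cm}

\noindent\underline{\textit{Step 2.}} \textit{Construction of $\Lambda$.} For small $\epsilon>0$ set
$$
\Lambda_\epsilon\;=\;1+\sum_jI_j+U^2+2p^2+q^2+\epsilon\,\Theta\,.
$$
In this step, $C$ and $\gamma>0$ do not depend on $\epsilon$. By Lemma~\ref{lem-av}, \eqref{eq-N} and \eqref{eq-Theta}, the function $\Lambda_\epsilon$ is comparable to $1+|w|^2$ and
$$
\av{\Gc\Lambda_\epsilon}\;\leq\;C-\gamma\epsilon\Lambda_\epsilon\,,\qquad|\nabla_w\Lambda_\epsilon|^2\;\leq\;C(\Lambda_\epsilon+\epsilon^2\Lambda_\epsilon^2)\,.
$$
As $\Fc\Lambda_\epsilon=0$, Lemma~\ref{lem-corr} defines $\Lambda=\widetilde{\Lambda_\epsilon}$. The functions $\Lambda-\Lambda_\epsilon$, $\nabla_w(\Lambda-\Lambda_\epsilon)$, $\nabla_z\Lambda$ and $\Lc\Lambda-\av{\Gc\Lambda_\epsilon}$ lie in $\Sc^{-1}$ and are affine in $\epsilon$. Hence there is $\delta_0\in(0,\frac14]$, independent of $\epsilon$, such that they are bounded by $C|z|^{-1/2}$ on $\Rc$ whenever $\delta\leq\delta_0$. For large $L$ it follows that $\Lambda$ is comparable to $1+|w|^2$ on $\Rc$, and that
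$$
\Lc\Lambda\;\leq\;C-\gamma\epsilon\Lambda\,,\qquad\sum_j\sigma_j^2(\partial_{x_j}\Lambda)^2\;\leq\;C(\Lambda+\epsilon^2\Lambda^2)\,.\eqno\diamond
$$

\noindent\underline{\textit{Conclusion.}} The last two bounds imply
$$
\Lc\Lambda^K\;\leq\;K\Lambda^{K-1}\big[CK-(\gamma\epsilon-CK\epsilon^2)\Lambda\big]\,.
$$
Fix $\epsilon$ so small that $CK\epsilon\leq\gamma/2$. Then $\Lc\Lambda^K\leq C'-\gamma'\Lambda^K$ for some $C',\gamma'>0$. Also $|\nabla\Lambda^K|\leq C''\Lambda^K$ and $|B_k|\leq C|w|^2$. The product rule therefore gives
$$
\Lc\big(|z|^d\Lambda^K\big)\;\leq\;|z|^d\Big[C'-\gamma'\Lambda^K+C'''\,\frac{1+|w|^2}{|z|}\,\Lambda^K\Big]\,.
$$
Since $|w|^2\leq|z|^{1/2}$ on $\Rc$, this is at most $C'|z|^d$ for large $L$. \eop

\pf{Proposition~\ref{prop-sub}} Subtracting a small multiple of $|z|^\nu$ from $\varphi$, one can assume that for some $c>0$
$$
\varphi\leq-c|z|^\nu\ \mbox{ on }\partial\Kc\,,\qquad\Ac\varphi\geq c|z|^{\nu-2}\ \mbox{ on }\Kc\,,
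$$
while still $\varphi(z^*)>0$ for some $z^*\in\Kc$. Take $\Phi_0$ from Proposition~\ref{prop-eff}. Choose $\delta\leq\delta_0$ so small that on $\Rc$
$$
|\Phi_0-\varphi|\;\leq\;C|z|^{\nu-1}\,,\qquad|\Lc\Phi_0-\Ac\varphi|\;\leq\;C|z|^{\nu-5/2}\,.
$$
Then choose $K$ with $2\delta K>3$, take $\Lambda$ from Lemma~\ref{lem-conf} with $d=\nu-3$, and put
$$
\Phi\;=\;\Phi_0-|z|^{\nu-3}\Lambda^K-C_0
$$
with a constant $C_0\geq0$. For large $L$, one has on $\Rc$ that $\Phi\leq C|z|^\nu$ and
$$
\Lc\Phi\;\geq\;c|z|^{\nu-2}-C|z|^{\nu-5/2}-C|z|^{\nu-3}\;\geq\;0\,.
$$
The boundary of $\Rc$ has three parts. For $z\in\partial\Kc$, one has $\Phi\leq-c|z|^\nu+C|z|^{\nu-1}$. For $|w|=|z|^\delta$, one has $\Phi\leq C|z|^\nu-C^{-1}|z|^{\nu-3+2\delta K}$. Both bounds are negative if $L$ is large. Once $L$ is fixed, $C_0$ is chosen such that $\Phi\leq0$ on the compact part where $|z|=L$. Finally, $t^{-\nu}\Phi(tz^*,0)\to\varphi(z^*)>0$ as $t\to\infty$, so $\Rc_+$ is non-empty. \eop

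\pf{Lemma~\ref{lem-small}} The profile is first constructed for a model operator. This operator is then obtained as a limit of $\Ac$.

\vspace{.2cm}

\noindent\underline{\textit{Step 1.}} \textit{The model operator.} For $X=(X_2,\ldots,X_{n+1})\in(0,\infty)^n$ and $t_k=X_k/X_2$, let
$$
\Ac_0\;=\;\frac12\,\partial_{X_2}^2+\sum_{k=3}^{n+1}\frac1{X_{k-1}}\,\partial_{X_k}\,,\qquad
\varphi\;=\;X_2^{3/2}\Big[1-\sum_{k=3}^{n+1}10^{2-k}\Big(t_k+\frac1{t_k}\Big)\Big]\,.
$$
The cone $\Kc_0=\{\varphi\geq0\}$ has the compact base $\Kc_0\cap\{X_2=1\}$. The function $\varphi$ vanishes on its boundary and is positive at $(1,\ldots,1)$. One has $X_2^{1/2}\Ac_0X_2^{3/2}=\frac38$ and, for $k\geq3$,
$$
X_2^{1/2}\Ac_0\big(X_2^{3/2}t_k\big)=\frac1{t_{k-1}}-\frac{t_k}8\leq\frac1{t_{k-1}}\,,\qquad
X_2^{1/2}\Ac_0\Big(\frac{X_2^{3/2}}{t_k}\Big)=\frac{15}{8t_k}-\frac1{t_{k-1}t_k^2}\leq t_{k-1}\,.
$$
As $t_2=1$, it follows on $\Kc_0$ that
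\begin{equation}
\label{eq-model}
X_2^{1/2}\Ac_0\varphi\;\geq\;\frac38-\frac2{10}-\frac1{10}\sum_{k=3}^n10^{2-k}\Big(t_k+\frac1{t_k}\Big)\;\geq\;\frac38-\frac3{10}\;>\;0\,.
\end{equation}

\noindent\underline{\textit{Step 2.}} \textit{Choice of scales.} For small $\varepsilon>0$ and $2\leq k\leq n$ put $\delta_k=\varepsilon^{2^{-k}}$, $\theta_2=1$ and $\theta_{k+1}=\delta_k\theta_k$. As $\varepsilon\to0$, one has $\delta_k\to0$ and $\delta_j=o(\delta_k)$ for $j<k$. Introduce $X$ as coordinates by
$$
z_k\;=\;-\theta_kX_k\quad(2\leq k\leq n)\,,\qquad z_1\;=\;\theta_{n+1}X_{n+1}\,.
$$
All asymptotic statements below refer to $\varepsilon\to0$ and are uniform on the compact base of $\Kc_0$. The symbol $\sim$ means that the ratio tends to $1$. One finds
$$
\Delta_k\sim\theta_kX_k\,,\qquad E_k\sim\theta_k^2X_k^2\quad(2\leq k\leq n)\,,\qquad E_1\sim\theta_{n+1}X_2X_{n+1}\,.
$$
Since $\theta_3^2=\varepsilon^{1/2}$ and $\theta_{n+1}=\varepsilon^{1/2-2^{-n}}$, for small $\varepsilon$ these numbers are ordered as
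\begin{equation}
\label{eq-order}
E_2\;>\;E_1\;>\;E_3\;>\;\ldots\;>\;E_n\;>\;0\,,
\end{equation}
which for $n=2$ means $E_2>E_1>0$. Thus $\Kc_0$ corresponds to a closed cone $\Kc\subset\Gamma$. By \eqref{eq-vl},
\begin{equation}
\label{eq-vlsmall}
|v^j_k|+|\ell^k_j|\;=\;O(\theta_k^2/\theta_j^2)\,,\qquad2\leq j<k\leq n\,.
\end{equation}

\noindent\underline{\textit{Step 3.}} \textit{The drift.} Consider first the degenerate variances
$$
s_2=1\,,\qquad f_k=\frac{2(a_k+b_k)}{b_k}\,\delta_k\theta_k^2\quad(2\leq k<n)\,,\qquad g_n=\frac{4(a_n+b_n)}{a_n}\,\delta_n\theta_n^2\,,
$$
with all others equal to zero. Then $\overline{p^2}=\bar I_1=0$, and hence $Y_1=R_1=0$. Let $2\leq j<k\leq n$. By \eqref{eq-vlsmall}, the contribution of $f_j$ to $\bar I_k$ in \eqref{eq-means} is of the order
$$
\frac{\theta_k^4}{\theta_j^4}\cdot\frac{\theta_j^2}{\theta_k^2}\cdot\delta_j\theta_j^2\;=\;\delta_j\theta_k^2\;=\;o(\delta_k\theta_k^2)\,.
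$$
Therefore $\bar I_k\sim(f_k+g_k)/(2a_k+2b_k)$, which is of the order $\delta_k\theta_k^2$. By the same computation, the terms with $j<k$ in the formulas \eqref{eq-YR} for $Y_k$ and $R_k$ are $o(\delta_k\theta_k^2)$. This yields
$$
Y_k=O(\delta_k\theta_k^2)\quad(2\leq k\leq n)\,,\qquad R_k\sim-\delta_k\theta_k^2\quad(2\leq k<n)\,,\qquad R_n\sim2\,\delta_n\theta_n^2\,.
$$
Furthermore, $f_k/z_k^2$ and $\bar I_k/E_k$ tend to zero for $k\geq2$, so that $Y_0=o(\theta_{n+1}^2)$. In \eqref{eq-D}, the terms $Y_k/z_k$ and $R_k/\Delta_k$ are thus $o(\theta_k)$ for $k\geq2$, and $Y_0/z_1=o(\theta_{n+1})$. It follows that
$$
D_2\to0\,,\qquad-\frac{D_k}{\theta_k}\to\frac1{X_{k-1}}\quad(3\leq k\leq n)\,,\qquad\frac{D_1}{\theta_{n+1}}\to\frac1{X_n}\,.
$$
In other words, the coefficients of $\Ac$ in the coordinates $X$ converge to those of $\Ac_0$.

\vspace{.2cm}

\noindent\underline{\textit{Conclusion.}} By \eqref{eq-model}, one can fix $\varepsilon$ such that $\Ac\varphi>0$ on the base of $\Kc$, and then on all of $\Kc$ by homogeneity. Now keep $\Kc$ and $\varphi$ fixed. Since $\Ac$ is linear in the variances and the base is compact, the condition $\Ac\varphi>0$ on $\Kc$ defines a relatively open cone of vectors $\sigma\in[0,\infty)^N$. This cone is non-empty by Step~3. Its intersection with $(0,\infty)^N$ is the required set $\Sigma$. \eop

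\pf{Lemma~\ref{lem-large}} All $S_k$ are positive. In the coordinates $u_k=z_k/\sqrt{S_k}$, the operator $\Ac$ is half the Laplacian plus a drift of degree $-1$. Choose a unit vector $e$ and $t_0\in(0,1)$ such that $\Kc=\{u\neq0:e\cdot u\geq t_0|u|\}$ lies in $\Gamma$. The drift is bounded by $C/|u|$ on $\Kc$. On the unit sphere let $t=e\cdot u$ and $F=e^{M(t-t_0)}-1$, and put $\varphi(u)=|u|^\nu F(u/|u|)$. Then $\varphi$ vanishes on $\partial\Kc$ and is positive in the interior. With the spherical Laplacian and gradient, one has on $\Kc$
$$
|u|^{2-\nu}\Ac\varphi\;\geq\;\Big[\frac{\nu(\nu+n-2)}2-C\nu\Big]F+\Big[\frac12\,\Delta_{\mathbb S}F-C\,|\nabla_{\mathbb S}F|\Big]\,.
$$
At $t=t_0$, the second bracket is at least $\frac12M^2(1-t_0^2)-\frac12M(n-1)-CM$. Fix $M$ such that this is positive. By continuity there is $F_0>0$ such that the second bracket is positive wherever $0\leq F\leq F_0$. Now choose $\nu$ so large that the first bracket is positive and that the first term exceeds the modulus of the second wherever $F\geq F_0$. Then $\Ac\varphi>0$ on $\Kc$. \eop

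\end{document}
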